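\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Periodic orbits tiling spatiotemporal chaos in the Lugiato--Lefever equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that spatiotemporal chaos in driven Kerr resonators is assembled from periodic orbits. Here we prove that the Lugiato--Lefever equation, with a constant pump and no added terms, has chaotic solutions built in this way. For every pump $f=F\sqrt{\zeta_0}$ with $F$ above the soliton threshold $\sqrt8/\pi$ and $F\neq4/\pi$, and every sufficiently large detuning $\zeta_0$, we construct any prescribed number of exact relative periodic orbits. They are breathing soliton molecules. Every assignment of these orbits to the tiles of a space-time lattice is shadowed by a solution defined for all space and time. Hence the equation has positive space-time entropy, and its topological entropy on a ring grows at least linearly with the circumference. The orbits originate in a triple-zero bifurcation, caused by the nonreciprocal interaction of the two types of cavity soliton.
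\end{abstract}
\maketitle

\section{Introduction}

A Kerr resonator pumped by a single laser can settle into ordered patterns or fluctuate erratically in space and time. Both behaviors are described by the Lugiato--Lefever equation (LLE)~\cite{LL,KGLG}. With anomalous dispersion, the field $\psi(\theta,\tau)$ obeys
\begin{equation}\label{eq:LLE}
i\frac{\partial\psi}{\partial\tau}+\frac12\frac{\partial^2\psi}{\partial\theta^2}+|\psi|^2\psi=(-i+\zeta_0)\psi+if ,
\end{equation}
where $\zeta_0$ is the detuning and $f$ the pump strength.

The ordered states are well studied. At large detuning, two solitons exist above the threshold $f^2\simeq8\zeta_0/\pi^2$, one stable and one unstable~\cite{BS,Bengel}. Their oscillating tails bind them into molecules~\cite{BSA,PR}.

The chaotic states are known mainly from experiments and simulations~\cite{Coul}. Gelash \emph{et al.}~\cite{Gelash} computed unstable periodic orbits of Eq.~\eqref{eq:LLE}, the Oscillating Turing Rolls (OTR). They observed that chaotic trajectories shadow these orbits in symmetry subspaces and resemble them locally in extended domains. As an outlook, they proposed describing extended chaos as a ``spatiotemporal tapestry'' of patches that shadow different periodic orbits. Such tilings have been computed for a fluid flow~\cite{ZP}.

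Rigorous results concern related equations. Homoclinic orbits, and horseshoes under genericity assumptions, are known for driven Schr\"odinger equations on a fixed ring with an additional dissipative operator~\cite{LMSW,Li}. The closest work is that of Turaev and Zelik~\cite{TZ}, who proved positive space-time entropy for a six-parameter quintic Ginzburg--Landau equation with weakly broken phase symmetry. Their proof uses a reduction theorem for parabolic equations~\cite{ZM}, and the nearly free phase of each soliton. The LLE has no diffusion, only two parameters, and solitons whose phase is locked to the pump. We know of no published proof of spatiotemporal chaos for it.

Here we prove that the LLE has spatiotemporal chaos in the form of a tapestry, in which the periodic orbit shadowed on each tile can be chosen freely (Theorem~\ref{thm}). We take the overall strategy from Ref.~\cite{TZ}: find a triple-zero point of the soliton interaction equations, and prevent collisions by switching between orbits of different drift. Two ingredients are new. The first is a reduction for infinite soliton chains that needs no diffusion. The second is the source of chaos. The two soliton types violate action and reaction, as do the components of active colloidal molecules~\cite{SG}. We bind solitons into nearly rigid blocks, and the block sizes supply the bifurcation parameters that the equation lacks. Our orbits live in the soliton regime, so they are different from the OTR solutions.

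\section{Analytical methods}

A \emph{relative periodic orbit} is a solution with $\Psi(\theta+b,\tau+P)=\Psi(\theta,\tau)$. It has period $P$ and drift velocity $b/P$. For a uniformly bounded set of solutions on the $(\theta,\tau)$ plane, let $\mathsf N_\delta(a,b)$ be the largest number of members that differ pairwise by at least $\delta$ in the supremum norm on $|\theta|\le a$, $|\tau|\le b$. The \emph{space-time entropy} of the set is~\cite{CE,TZ}
\[
h_{\rm st}=\lim_{\delta\to0}\ \limsup_{a,b\to\infty}\frac{\log\mathsf N_\delta(a,b)}{4ab}.
\]

We put $\psi=\sqrt{\zeta_0}\,u$, $t=\zeta_0\tau$, $x=\sqrt{2\zeta_0}\,\theta$, $\eps=1/\zeta_0$ and $F=f/\sqrt{\zeta_0}$. Then
\[
u_t=iu_{xx}-(i+\eps)u+i|u|^2u+\eps F .
\]
There is a constant solution $u_\infty=-i\eps F+O(\eps^2)$, and $U=u-u_\infty$ satisfies $U_t=L_\infty U+\cN(U)$ with
\[
L_\infty U=iU_{xx}-(i+\eps)U+2i|u_\infty|^2U+iu_\infty^2\bar U,\qquad
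\cN(U)=i\left(2u_\infty|U|^2+\bar u_\infty U^2+|U|^2U\right).
\]
Operators are real-linear, and $\langle v,w\rangle=\operatorname{Re}\int v\bar w\,dx$.

\subsection{Solitons and their interaction}

Existence and stability of the two solitons are known~\cite{BS,Bengel}. We rederive what we need, in order to obtain property (c) below.

\begin{lemma}\label{lem:sol}
Let $F>\sqrt8/\pi$ and $F\ne4/\pi$. For small $\eps>0$, locally uniformly in $F$, there are even stationary solutions $U=q_\sigma$, $\sigma\in\{+,-\}$, and a number $\lambda=\alpha+i\beta$ with $\alpha>0$, $\beta\neq0$, such that the following hold.

(a) The spectrum of $L_\sigma=L_\infty+\cN'(q_\sigma)$ on $L^2$ meets $i\R$ only in the algebraically simple eigenvalue $0$. The adjoint eigenfunction $p_\sigma$ is odd. We normalize it by $\langle q_\sigma',p_\sigma\rangle=1$.

(b) The functions $q_\sigma$, $p_\sigma$ and their derivatives are $O(e^{-\alpha|x|})$. There are constants $c_\sigma$ and a real-linear isomorphism $\cT$ of $\mathbb C$ with $q_\sigma(x)=\cT(c_\sigma e^{-\lambda x})+O(e^{-2\alpha x})$ for $x\ge0$. This expansion can be differentiated.

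(c) Define the interaction functions and the coefficients $C_{\sigma\sigma'}$ by
\begin{equation}\label{eq:a}
a_{\sigma\sigma'}(d)=-\big\langle\cN'(q_\sigma)\,\cT\big(c_{\sigma'}e^{\lambda(x-d)}\big),p_\sigma\big\rangle=\operatorname{Re}\big(C_{\sigma\sigma'}e^{-\lambda d}\big).
\end{equation}
All four coefficients are nonzero. For one of the two orderings with $\sigma\neq\sigma'$, the ratio $\mathcal R=C_{\sigma'\sigma}/C_{\sigma\sigma'}$ satisfies
\begin{equation}\label{eq:nonrec}
\operatorname{Im}\mathcal R\neq0,\qquad \beta\operatorname{Im}(\lambda\mathcal R)<0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\sqrt2\operatorname{sech}x$ and insert $U=e^{i\phi}(Q+w)$, with $w$ even and orthogonal to $iQ$. At $\eps=0$, the even kernel of the linearization is spanned by $iQe^{i\phi}$ and the even cokernel by $Qe^{i\phi}$. Lyapunov--Schmidt reduction gives $w=O(\eps)$ and
\[
\eps\Big(F\cos\phi\int Q^3-\int Q^2\Big)+O(\eps^2)=0 .
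\]
Since $\int Q^2=4$ and $\int Q^3=\sqrt2\pi$, there are simple roots near $\phi_\pm=\pm\arccos[\sqrt8/(\pi F)]$. Thus $q_\sigma\to Qe^{i\phi_\sigma}$ in $H^2$ as $\eps\to0$. Because the roots are simple, $L_\sigma$ has no even kernel.

(a) Write $L_\sigma+\eps=-iS$, where $S$ is self-adjoint. At $\eps=0$, zero is an isolated eigenvalue of $-iS$ with generalized eigenspace $e^{i\phi_\sigma}\operatorname{span}\{Q',ixQ,iQ,Q+xQ'\}$, and $S$ is coercive in $H^1$ on the complementary invariant subspace~\cite{Wein}. This splitting and the coercivity persist for small $\eps$, because the perturbation is small and bounded. On the complement, the conserved form $\langle Sw,w\rangle$ confines the spectrum of $-iS$ to $i\R$. There the spectrum of $L_\sigma$ has real part $-\eps$.

The four-dimensional part splits into an even and an odd symplectic plane. On each plane $-iS$ is traceless, so its eigenvalues form a real or an imaginary pair. Hence $L_\sigma$ has an eigenvalue on $i\R$ only if the pair is $\pm\eps$, and that eigenvalue is then a simple zero. This happens in the odd plane, which contains $q_\sigma'$, and not in the even one.

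(b) Put $s=(\eps^2-|u_\infty|^4)^{1/2}$, and define
\[
\lambda^2=1-2|u_\infty|^2-is,\qquad \cT z=z+\frac{iu_\infty^2}{\eps+s}\,\bar z .
\]
Then $\beta\neq0$, while $\lambda\to1$ and $\cT\to I$ as $\eps\to0$. Substituting $q_\sigma=\cT z$ into the stationary equation gives $z''-\lambda^2z=\mathsf n$, where $\mathsf n=\cT^{-1}(i\cN(q_\sigma))=O(|z|^2)$. Therefore $z=-(2\lambda)^{-1}e^{-\lambda|x|}*\mathsf n$. Since $z$ is uniformly small at infinity, iteration of this formula gives $z=O(e^{-\alpha|x|})$ uniformly in $\eps$. It then gives the expansion, with
\[
c_\sigma=-\frac1{2\lambda}\int e^{\lambda y}\mathsf n(y)\,dy\ \longrightarrow\ 2\sqrt2\,e^{i\phi_\sigma}.
\]
The adjoint equation has the same spatial exponents. Hence $p_\sigma/\|p_\sigma\|_{L^2}$ obeys the same uniform decay bound.

(c) The function $p_\sigma/\|p_\sigma\|_{L^2}$ lies in the range of the adjoint spectral projection of rank four. Up to sign, it therefore converges to a normalized element of the odd adjoint kernel at $\eps=0$, which is spanned by $iQ'e^{i\phi_\sigma}$. For $z\in\mathbb C$,
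\[
\big\langle iQ^2(2z+e^{2i\phi_\sigma}\bar z)e^x,\ iQ'e^{i\phi_\sigma}\big\rangle=-\operatorname{Re}(ze^{-i\phi_\sigma})\int Q^3e^x\,dx .
\]
Dominated convergence gives $C_{\sigma\sigma'}=n_\sigma\big(e^{i(\phi_{\sigma'}-\phi_\sigma)}+o(1)\big)$, with real factors $n_\sigma\neq0$ that depend on $\eps$. So $\mathcal R$ is a real multiple of $e^{\pm4i\phi_+}+o(1)$. We have $0<\phi_+<\pi/2$, and $\phi_+=\pi/4$ only for $F=4/\pi$. Thus $\arg\mathcal R$ stays away from $\pi\Z$, and $\operatorname{Im}(\lambda\mathcal R)$ has the sign of $\operatorname{Im}\mathcal R$. Reversing the ordering inverts $\mathcal R$ and reverses this sign.
\end{proof}

From now on $\eps$ and $F$ are fixed, and constants may depend on them.

\subsection{Linearization about a soliton chain}

Consider solitons of types $\sigma_j$ at positions $X_j$, where $j$ ranges over a finite interval of $\Z$ or over all of $\Z$. Assume that all gaps $d_j=X_{j+1}-X_j$ are at least $d$, and put $\kappa=e^{-\alpha d}$. Distances between configurations are measured in $\ell^\infty$. Write $q_j=q_{\sigma_j}(\cdot-X_j)$, $p_j=p_{\sigma_j}(\cdot-X_j)$ and $q_X=\sum_jq_j$, and define
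\[
\cL(X)=L_\infty+\cN'(q_X)-\Pi,\qquad \Pi w=\sum_j\langle w,p_j\rangle q_j' .
\]
For a single soliton, subtracting $\Pi$ moves the eigenvalue $0$ to $-1$. All constants in this section are independent of the number and types of the solitons, unless stated otherwise.

The Schr\"odinger group is not bounded on $L^\infty$ or on exponentially weighted spaces, so we use a different space of nondecaying functions. Let $\Sigma_a$ have the norm $(\|\varphi\|_{H^1}^2+\|(x-a)\varphi\|_{L^2}^2)^{1/2}$, let $\Sigma_a^*$ be its dual, and set
\[
\|w\|_{\cY}=\max_{0\le m\le5}\ \sup_{a\in\R}\|\partial_x^mw\|_{\Sigma_a^*}.
\]
Since $\Sigma_a\subset L^1$, we have $W^{5,\infty}\subset\cY$. Test functions supported near $a$ show that elements of $\cY$ are uniformly locally in $H^4$, so $\cY\subset W^{3,\infty}$. Multiplication by $W^{1,\infty}$ functions is bounded on $\Sigma_a^*$. In each term of the Leibniz formula one factor carries at most two derivatives, so $\cY$ is an algebra. Finally, $e^{it\partial_x^2}$ for $|t|\le1$ and $\cL(X)-i\partial_x^2$ are bounded on $\Sigma_a$ and on $\Sigma_a^*$, uniformly in $a$.

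For measurable functions of time we write $\|w\|_{(\gamma)}=\sup_te^{-\gamma|t|}\|w(t)\|_\cY$. Linear evolution equations are understood in Duhamel form.

\begin{lemma}\label{lem:lin}
There are $\gamma\in(0,1)$, $v_*>0$ and $C$ such that the following holds for large $d$. Let $X(t)$, $t\in\R$, have gaps at least $d$ and speeds at most $v_*$. For every $h$ bounded in $\cY$, the equation $w_t=\cL(X(t))w+h$ has a unique solution bounded in $\cY$ on $\R$. It satisfies $\|w\|_{(0)}\le C\|h\|_{(0)}$ and $\|w\|_{(\gamma)}\le C\|h\|_{(\gamma)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: for fixed $X$, $(i\omega-\cL)^{-1}$ is bounded on $L^2$, uniformly in $\omega\in\R$ and $X$.}
In the variables $(w,\bar w)$, the operator $L=\cL+\Pi$ has diagonal entries $\pm i\mathsf H-\eps$ and bounded off-diagonal entries. Here $\mathsf H=\partial_x^2-1+2|u_\infty+q_X|^2$ is self-adjoint and bounded above. For large $|\omega|$, one diagonal entry of $i\omega-L$ has an inverse of norm $O(1/|\omega|)$, and the other an inverse of norm at most $1/\eps$. The Schur complement formula then bounds $(i\omega-L)^{-1}$. Since the $p_j$ are smooth, $\Pi L$ is bounded, and
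\[
\Pi(i\omega-L)^{-1}=\frac{\Pi+\Pi L(i\omega-L)^{-1}}{i\omega}=O(1/|\omega|).
\]
This settles $|\omega|\ge\omega_0$, with $\omega_0$ independent of $d$.

For $|\omega|\le\omega_0$, choose a partition $\sum_j\chi_j^2=1$ with overlaps only between neighbors, $\chi_j=1$ on $|x-X_j|\le d/3$, and $\chi_j',\chi_j''=O(1/d)$. Let $R_j$ be the resolvent of $\cL$ for soliton $j$ alone. By Lemma~\ref{lem:sol}(a) it is bounded from $L^2$ to $H^2$. Then
\[
(i\omega-\cL)\sum_j\chi_jR_j\chi_j=I+O(1/d).
\]
Indeed, the commutators with $\partial_x^2$ are $O(1/d)$ and have finite overlap. The other errors are exponentially small in $d$ and summable by Schur's test. The same construction for the adjoint gives a left inverse.

\emph{Step 2: $\mathcal D=\partial_t-\cL(X(t))$ has a bounded inverse on $L^2(\R^2)$.}
For constant $X$ this follows from Step 1 and Plancherel's theorem. In general, patch these inverses as in Step 1, with a partition in time of scale $v_*^{-1/2}$. Both the commutators and the variation of $\cL(X(t))$ on each piece are $O(v_*^{1/2})$.

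\emph{Step 3: weights.}
Conjugating $\mathcal D^*$ by $e^{2\gamma|t-b|}$ changes it by a bounded operator of norm $O(\gamma)$. So for small $\gamma$ its inverse is bounded on $L^2(e^{4\gamma|t-b|}dt;L^2)$. The commutator $[\mathcal D^*,\partial_x]$ is bounded. The commutator $[\mathcal D^*,x-a]$ is a multiple of $\partial_x$ plus a bounded operator, because the kernel of $\Pi$ decays exponentially away from the diagonal. Using difference quotients and truncated weights, we estimate first $\partial_x\varphi$ and then $(x-a)\varphi$ for a solution $\varphi$ of the adjoint equation. It follows that $(\mathcal D^*)^{-1}$ is bounded on $L^2(e^{4\gamma|t-b|}dt;\Sigma_a)$, uniformly in $a$ and $b$.

By duality, $\mathcal Dw=h$ is uniquely solvable in $L^2(e^{-4\gamma|t-b|}dt;\Sigma_a^*)$, with a uniform bound. For different $a,b$ these spaces differ only by equivalent norms, so $w$ does not depend on $a,b$. The norm of $h$ in this space is at most $C\|h\|_{(0)}$, and also at most $Ce^{\gamma|b|}\|h\|_{(\gamma)}$. Apply Duhamel's formula with the free group between a time in $[b-1,b]$ and time $b$, and average over the starting time. This gives the same bounds for $\|w(b)\|_{\Sigma_a^*}$. Finally, $\partial_x^mw$ solves the same equation with source $\partial_x^mh$ plus bounded operators acting on lower derivatives. Induction on $m\le5$, again with difference quotients, completes the proof.
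\end{proof}

\subsection{Reduction to soliton positions}

The next lemma is the analogue for the LLE of the reduction in Ref.~\cite{ZM}.

\begin{lemma}\label{lem:red}
For large $d$ there are a vector field $\mathcal G(X)$ and a corrector $W(X)$, with $\|W\|_\cY\le C\kappa$, on the configurations with gaps at least $d+1$. Every solution of $\dot X=\mathcal G(X)$ in this set gives a classical solution $u=u_\infty+q_X+W(X)$ of the LLE. Moreover,
\begin{equation}\label{eq:chain}
\mathcal G_j(X)=a_{\sigma_j\sigma_{j+1}}(d_j)-a_{\sigma_j\sigma_{j-1}}(d_{j-1})+O(\kappa^{3/2}),
\end{equation}
where terms for missing neighbors are omitted. The Lipschitz constant of the remainder in $\ell^\infty$ is also $O(\kappa^{3/2})$. Both maps are equivariant under translations and under index shifts that preserve the types.
\end{lemma}

\begin{proof}
Put $g(X)=\cN(q_X)-\sum_j\cN(q_j)$ and $\cN_X(w)=\cN(q_X+w)-\cN(q_X)-\cN'(q_X)w$. Direct substitution shows that $U=q_X+w$ solves the LLE whenever
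\begin{equation}\label{eq:fastslow}
w_t=\cL(X)w+g(X)+\cN_X(w),\qquad \dot X_j=-\pi_j,\qquad \pi_j:=\langle w,p_j\rangle .
\end{equation}
Each term of $g$ contains two different solitons. Hence $g$ and its first two derivatives in $X$ are $O(\kappa)$ in $W^{5,\infty}$.

\emph{The field equation.} For a path $X(t)$ as in Lemma~\ref{lem:lin}, the contraction principle gives a unique small bounded solution $w[X]$ of the first equation, with $\|w[X]\|_{(0)}\le C\kappa$. The set of configurations with gaps at least $d$ is convex, and $\cL(X)$ is Lipschitz in $X$. Subtracting the equations for two paths and using the weighted estimate gives
\begin{equation}\label{eq:lip}
\|w[X]-w[\tilde X]\|_{(\gamma)}\le C\kappa\,\sup_te^{-\gamma|t|}\|X(t)-\tilde X(t)\|_\infty .
\end{equation}
The quantities $\pi_j[X]$ obey the same two bounds.

\emph{The position equation.} Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ below $d$ and to $1$ above $d+1$. Fix a configuration $X^0$. Map a path $X$ to the solution $\hat X$ of
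\[
\frac{d\hat X_j}{dt}=-\chi(\hat d_{j-1})\chi(\hat d_j)\,\pi_j[X](t),\qquad \hat X(0)=X^0,
\]
omitting factors for missing gaps. The speeds of $\hat X$ are $O(\kappa)$. Its gaps remain at least $d$, since both ends of a gap of length $d$ are at rest. By Eq.~\eqref{eq:lip} and Gronwall's inequality, the map contracts the weighted distance by a factor $O(\kappa/\gamma)$. Its fixed point satisfies
\[
\|X(t)-\tilde X(t)\|_\infty\le2e^{\gamma|t|}\|X^0-\tilde X^0\|_\infty .
\]
Define $\mathcal G(X^0)=\dot X(0)$ and $W(X^0)=w[X](0)$. Uniqueness gives the equivariance. It also shows that the fixed points are the integral curves of the Lipschitz field $\mathcal G$, with $w=W(X)$ along them. Where all gaps are at least $d+1$, Eq.~\eqref{eq:fastslow} holds. The solution is classical, because $\cY\subset W^{3,\infty}$ and the equation bounds $u_t$ in $W^{1,\infty}$.

\emph{Asymptotics.} We have $\cL(X)^*p_j=-p_j+e_j$, where
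\[
e_j=\big(\cN'(q_X)-\cN'(q_j)\big)^*p_j-\sum_{k\ne j}\langle q_k',p_j\rangle p_k .
\]
By Lemma~\ref{lem:sol}(b), $e_j$ and its derivative in $X$ are $O(\kappa^{1/2})$ in $\Sigma_{X_j}$. With $b_j(X)=\langle g(X),p_j\rangle$,
\[
\frac{d}{dt}(\pi_j-b_j)=-(\pi_j-b_j)+\langle w,e_j\rangle+\langle\cN_X(w),p_j\rangle-\dot X_j\langle w,p_j'\rangle-Db_j(X)\dot X .
\]
The last four terms are $O(\kappa^{3/2})$, with Lipschitz constant $O(\kappa^{3/2}e^{\gamma|t|})$ in $X^0$. We integrate against $e^t$ over $t<0$ and use $\gamma<1$. This gives $\mathcal G_j=-b_j+O(\kappa^{3/2})$, including the Lipschitz bound.

It remains to evaluate $b_j$. On $|x-X_j|\le d/2$, the function $g$ equals $\cN'(q_j)$ applied to the leading tails of the two neighbors, up to $O(\kappa^2e^{2\alpha|x-X_j|})$. Paired with $p_j$, this error is $O(\kappa^{3/2})$. Outside the interval, both $g$ and the tail expression are $O(\kappa)$, while $\int|p_j|=O(\kappa^{1/2})$. The same bounds hold after differentiation in $X$. Equation~\eqref{eq:a} and the oddness of $p_\sigma$ now give Eq.~\eqref{eq:chain}.
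\end{proof}

For a fixed finite number of solitons and large $d$, the contraction for $w$ also works in $H^5$, using the time weights alone in Step 3. By uniqueness $W\in H^5$, so $u\to u_\infty$ as $|x|\to\infty$.

\section{Results}

\begin{theorem}\label{thm}
Let $F>\sqrt8/\pi$ and $F\ne4/\pi$. There is $\zeta_*(F)$, locally uniform in $F$, such that the following holds for all $\zeta_0\ge\zeta_*$ and $f=F\sqrt{\zeta_0}$. Let $M\ge2$ and $K\ge1$ be integers, and let $\delta>0$ be sufficiently small.

Then Eq.~\eqref{eq:LLE} on the line has spatially localized relative periodic orbits $\Psi_1,\dots,\Psi_M$, with oscillating soliton separations and distinct drift velocities. There are also constants $c$, $D_0$ and $T>T_0$, with $T_0$ larger than $K$ periods of each orbit, that have the following property. For $D\ge D_0$, define the tiles
\[
\mathcal Q_{in}=\{|\theta-iD-c\tau|\le D/2,\ \ nT\le\tau\le nT+T_0\},\qquad(i,n)\in\Z^2 .
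\]
For every array $s:\Z^2\to\{1,\dots,M\}$ there is a classical solution $\psi_s$ on the whole $(\theta,\tau)$ plane, bounded uniformly in $s$ and $D$, such that:

(a) on each tile $\mathcal Q_{in}$, the solution $\psi_s$ is uniformly $\delta$-close to a space-time translate of $\Psi_{s(i,n)}$;

(b) if $s(i,n)\neq s'(i,n)$, then $\sup_{\mathcal Q_{in}}|\psi_s-\psi_{s'}|\ge\delta$;

(c) if $s$ is $J$-periodic in $i$, then $\psi_s$ is $JD$-periodic in $\theta$.

Consequently,
\[
h_{\rm st}\ge\frac{\log M}{D_0T}>0 .
\]
On every ring of circumference $L\ge D_0$, the LLE has a compact invariant set in $H^1$ with topological entropy at least $\lfloor L/D_0\rfloor\,T^{-1}\log M$.
\end{theorem}

We first locate the bifurcation that creates the periodic orbits. We then obtain temporal chaos in one molecule, and finally pass to extended domains.

The \emph{chain model} is Eq.~\eqref{eq:chain} without its remainder. We regard it as defined for all real gaps. Adding $\ell=2\pi/|\beta|$ to every gap multiplies its right-hand side by $e^{-\alpha\ell}$. So anything found in the chain model recurs at arbitrarily large separations.

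We say that a translation-invariant system of positions has \emph{property $(C_M)$} if two conditions hold:
\begin{itemize}
\item its gap equations have $M$ hyperbolic periodic orbits with distinct mean drift velocities;
\item each ordered pair of these orbits is joined by a transverse heteroclinic orbit.
\end{itemize}
This property survives $C^1$-small perturbations. It also passes from a normally hyperbolic invariant manifold to the ambient system, because the stable and unstable manifolds then gain the corresponding normal directions.

\subsection{Bifurcation-theoretic origin of the orbits}

Choose the ordering in Eq.~\eqref{eq:nonrec}, and write $A=a_{\sigma\sigma'}$ and $B=a_{\sigma'\sigma}$. Consider five rigid blocks of types $\sigma,\sigma',\sigma,\sigma',\sigma$, containing $m_1,\dots,m_5$ solitons. Forces between solitons of equal type cancel within a block. The block positions $Z_j$, with gaps $D_j=Z_{j+1}-Z_j$, therefore obey
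\begin{equation}\label{eq:block}
\begin{gathered}
m_1\dot Z_1=A(D_1),\qquad m_2\dot Z_2=B(D_2)-B(D_1),\qquad m_3\dot Z_3=A(D_3)-A(D_2),\\
m_4\dot Z_4=B(D_4)-B(D_3),\qquad m_5\dot Z_5=-A(D_4).
\end{gathered}
\end{equation}
Rigidity is justified in the next subsection. For now the masses $m_j$ are positive real parameters.

\begin{lemma}\label{lem:triple}
Equation~\eqref{eq:block} has an equilibrium that is independent of the masses. For suitable positive masses, the linearized gap equations have a nilpotent Jordan block of size three and one nonzero eigenvalue. The masses unfold the three small eigenvalues completely. If $e$ and $e^*$ are right and left null vectors and $V$ is the gap vector field, then $e^*D^2V(e,e)\neq0$.
\end{lemma}

\begin{proof}
Let $A(d_0)=0$, and put $\rho=e^{-\alpha\ell/4}\in(0,1)$. A shift of the argument by $\ell/2$ multiplies $A$ and $B$ by $-\rho^2$. Hence
\[
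D_1=D_2=d_0,\qquad D_3=D_4=d_0+\ell/2
\]
is an equilibrium for all masses. Since $C_{\sigma\sigma'}e^{-\lambda d_0}$ is imaginary, Eq.~\eqref{eq:nonrec} gives
\[
\varpi:=\frac{A'(d_0)}{B'(d_0)}=\frac{\beta}{\operatorname{Im}(\lambda\mathcal R)}<0 .
\]
Put $k=A'(d_0)\ne0$, $k_1=k_2=k$, $k_3=k_4=-\rho^2k$ and $k_0=k_5=0$. The linearization is
\[
\mu_j\,\delta\dot Z_j=k_j\,\delta D_j-k_{j-1}\,\delta D_{j-1},\qquad \mu=(m_1,\varpi m_2,m_3,\varpi m_4,m_5).
\]
Nonreciprocity thus makes the second and fourth effective masses negative.

Let $S_j=\mu_1+\dots+\mu_j$. Expanding the tridiagonal determinant over the ways of cutting the chain shows that the characteristic polynomial of the gap equations is proportional to $c_0+c_1\varsigma+\dots+c_4\varsigma^4$. Here
\[
c_0=S_5,\qquad c_1=\sum_{i\le4}\frac{S_i(S_5-S_i)}{k_i},\qquad c_2=\sum_{i<j\le4}\frac{S_i(S_j-S_i)(S_5-S_j)}{k_ik_j}.
\]
Write $\tilde S_j=S_j/\rho$. On the set $c_0=0$,
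\[
kc_1=\tilde S_3^2+\tilde S_4^2-S_1^2-S_2^2 .
\]
On the set $c_0=c_1=0$,
\[
k^2c_2=\big(S_1^3+2S_1^2S_2+S_2^3\big)-\rho^{-1}\big(\tilde S_3^3+2\tilde S_3\tilde S_4^2+\tilde S_4^3\big).
\]
Let $r_0\in(0,1)$ solve $r_0^3+2r_0=1$. All three coefficients vanish at $(S_1,S_2,\tilde S_3,\tilde S_4,S_5)=(1,-r_0,r_0,-1,0)$, that is, at
\[
\mu=\big(1,\ -(1+r_0),\ r_0(1+\rho),\ -\rho(1+r_0),\ \rho\big).
\]
These signs correspond to positive $m_j$. The fourth eigenvalue is the trace,
\[
-\sum_j\frac{k_j+k_{j-1}}{\mu_j}=-k(1-\rho)\frac{1+r_0^2}{r_0(1+r_0)}\neq0 .
\]
The gap matrix is tridiagonal with nonzero off-diagonal entries. So its kernel is one-dimensional, and zero has a single Jordan block. The null vector is $e_j=S_j/k_j$, and the last entry of $e^*$ is nonzero.

The map from masses to $(c_0,c_1,c_2)$ is a submersion at this point. Indeed, $S_5$ varies $c_0$. Scaling $(S_1,S_2)$ varies $c_1$ at fixed $c_0$. Rotating $(S_1,S_2)$ varies $c_2$ at fixed $c_0$ and $c_1$, because $r_0$ is a simple root. Since $c_3\ne0$, the coefficients of the monic cubic factor with small roots can be varied freely as well.

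For the quadratic term, solve the first four equations of~\eqref{eq:block} with all $\dot Z_j=v$. This gives a curve of gaps parametrized by $v$ and tangent to $e$. Near $d_0$ write $B=\Theta(A)$, and let $b=\Theta''(0)/\Theta'(0)$. The Wronskian $A'B''-A''B'$ is a nonzero multiple of $\beta\operatorname{Im}\mathcal R$, so $b\neq0$. Near $d_0+\ell/2$, the number $b$ is replaced by $-b/\rho^2$. With $A_j=A(D_j)$ we find, up to $O(v^3)$,
\[
A_1=S_1v,\quad A_2=S_2v+\tfrac b2(S_1^2-S_2^2)v^2,\quad A_3=A_2+m_3v,\quad A_4=A_3+\mu_4v+\tfrac b2(\tilde S_4^2-\tilde S_3^2)v^2 .
\]
Hence $A_4+m_5v=b(1-r_0^2)v^2+O(v^3)$. Along the curve, $V=\big(0,0,0,-(A_4+m_5v)/m_5\big)$. Differentiating twice in $v$ and applying $e^*$ gives $e^*D^2V(e,e)\neq0$.
\end{proof}

\subsection{Temporal chaos in a single molecule}

We use two published results on the Michelson system
\begin{equation}\label{eq:Mich}
y'''+y'+\tfrac12y^2=c_*^2 .
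\end{equation}
First, for some $c_*>0$, Eq.~\eqref{eq:Mich} has an orbit homoclinic to one of the equilibria $y=\pm\sqrt2c_*$. This is proved in Ref.~\cite{Wil} with interval arithmetic; see also the analytical work~\cite{IR}, which is used for this purpose in Ref.~\cite{TZ}. These equilibria are saddle-foci with zero trace. The real eigenvalue is therefore twice as large in modulus as the real part of the complex pair, which is within Shilnikov's condition.

Second, Shilnikov's theorem~\cite{Sh} (see also Remark 6.6 of Ref.~\cite{TZ}) gives a sequence of hyperbolic periodic orbits that pass once around such a loop and converge to it. Their periods diverge, and any two of them are joined by transverse heteroclinic orbits.

\begin{lemma}\label{lem:mol}
For each $M\geq 2$, the chain model for some finite sequence of types has property $(C_M)$.
\end{lemma}

\begin{proof}
Averaging Eq.~\eqref{eq:Mich} over a nonconstant periodic orbit gives $\overline{y^2}=2c_*^2$, and hence $|\overline y|<\sqrt2c_*$. Along Shilnikov's sequence $|\overline y|\to\sqrt2c_*$, because the fraction of time spent near the equilibrium tends to one. We can therefore choose $M$ of these orbits with distinct means $\overline y$.

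By Lemma~\ref{lem:triple}, the gap equations of~\eqref{eq:block} have a three-dimensional center manifold with coordinates in which
\[
\dot y_1=y_2+O(|y|^2),\qquad\dot y_2=y_3+O(|y|^2),\qquad\dot y_3=-\epsilon_0y_1-\epsilon_1y_2-\epsilon_2y_3+Gy_1^2+\cdots .
\]
Here $G\neq0$, the dots denote the other quadratic and higher terms, and the small parameters $\epsilon_j$ can be prescribed through the masses. Take
\[
(\epsilon_0,\epsilon_1,\epsilon_2)=(\sqrt2c_*h^3,\ h^2,\ 0),\qquad y_j=-\frac{h^{2+j}\eta_j}{2G},
\]
and use $ht$ as time. As $h\to0$, the system converges in $C^1$ on compact sets to Eq.~\eqref{eq:Mich} for $y=\eta_1+\sqrt2c_*$.

The null vector has $e_1\ne0$. Hence $\dot Z_1=A(D_1)/m_1=h^3\big(C'\eta_1+o(1)\big)$ with $C'\neq0$. Distinct means $\overline y$ thus give distinct drift velocities. So Eq.~\eqref{eq:block} has property $(C_M)$ for small $h$. The property is open, so we can take rational masses. A common factor in the masses only rescales time, so we can take integers.

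Now build block $j$ from $m_j$ solitons. In a block of type $\sigma$, write the internal gaps as $d_\sigma^*-\nu'\ell+y_i$, where $d^*_\sigma$ is a zero of $a_{\sigma\sigma}$ and $\nu'$ is a large integer. Such zeros exist and are simple, since $C_{\sigma\sigma}\ne0$ and $\beta\neq0$. The same is done for type $\sigma'$. The internal gaps obey
\[
\dot y=e^{\alpha\nu'\ell}\mathcal A(y)+O(1),\qquad\mathcal A(0)=0 .
\]
On a block of type $\sigma$, the matrix $\mathcal A'(0)$ is $a_{\sigma\sigma}'(d_\sigma^*)$ times the discrete Dirichlet Laplacian. It is symmetric and invertible, hence hyperbolic.

Up to constant shifts, the block centers obey Eq.~\eqref{eq:block} exactly, except that the arguments $D_j$ are displaced by linear functions of $y$. By Fenichel's theorem~\cite{Fen}, there is a normally hyperbolic slow manifold $y=O(e^{-\alpha\nu'\ell})$ over any compact set of block gaps. Its flow converges in $C^1$ to Eq.~\eqref{eq:block} as $\nu'\to\infty$. Property $(C_M)$ follows for large $\nu'$.
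\end{proof}

We fix such a molecule, with $N$ solitons, and write its chain model as $\dot Y=H(Y)$, $Y\in\R^N$. Let $\xi$ be the position of its first soliton and $z$ its vector of gaps. Denote the periodic orbits by $P_1,\dots,P_M$, their drift velocities by $v_1<\dots<v_M$, and put $c=(v_1+v_M)/2$.

Let $\Lambda$ be the union of the $P_s$ and of one transverse connection for each ordered pair. By transversality, $\Lambda$ is a compact hyperbolic set of the gap equations. Fix a bounded neighborhood $\mathcal U$ of $\Lambda$.

\subsection{Spatiotemporal chaos in extended domains}

Chaotic molecules wander, so in an infinite array they could collide. Following the idea of Ref.~\cite{TZ}, we prevent this by sending each molecule to $P_1$ or $P_M$ between consecutive tiles.

\begin{lemma}\label{lem:ctrl}
Given $\delta,T_0>0$, there are $T>T_0$ and $R,\eta>0$ with the following property. Consider a system
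\[
\dot Y_i=H(Y_i)+E_i(Y),\qquad i\in I,
\]
with $I$ finite or countable. Suppose that $E$ and its Lipschitz constant are at most $\eta$ in $\ell^\infty$, on the set where all $z_i\in\mathcal U$ and all $|\xi_i-\xi_{i'}|\le3R$. Then for every array $s(i,n)$ and every $n_0\in\Z$ there is a solution on $t\ge n_0T$ with $z_i\in\mathcal U$ and $|\xi_i-ct|\le R$. For all $i$ and all $n\ge n_0$, the component $Y_i$ is $\delta$-close on $[nT,nT+T_0]$ to a solution of $\dot Y=H(Y)$ whose gaps lie on $P_{s(i,n)}$.
\end{lemma}

\begin{proof}
Let $\varphi^t$ be the flow of $H$, let $\hat\Lambda$ be the set of $Y$ with gaps in $\Lambda$, and let $\mathbf 1=(1,\dots,1)$. Over $\hat\Lambda$ there is a continuous, translation-invariant and $D\varphi^t$-invariant splitting
\[
E^u\oplus E^s\oplus\operatorname{span}\{H,\mathbf 1\}.
\]
The first two bundles are lifted from $\Lambda$ by integrating the linearized equation for $\xi$ over negative and positive times, respectively. We give $y^u+y^s+aH+b\mathbf 1$ the norm $\max(|y^u|,|y^s|,|a|,|b|)$, and take the supremum over $i$ for the full system. The linearized flow preserves $a$ and $b$. Fix a time step $\Delta$ for which $D\varphi^\Delta$ expands $E^u$ and contracts $E^s$ by a factor of at least $8$.

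\emph{One step.} Let $r$ be small, put $\eta=r^2$, and let $\Phi$ be the time-$\Delta$ map of the coupled system. A \emph{disc} at $p=(p_i)\in\hat\Lambda^I$ is a graph $\{p+y+h(y):\|y\|\le r\}$ over the unstable space. The function $h$ takes values in the complementary space, with $\|h(0)\|\le r/4$ and $\operatorname{Lip}h\le1/4$.

For $\|y\|\le2r$ we have $\Phi(p+y)=\varphi^\Delta(p)+D\varphi^\Delta y+O(r^2)$, and the remainder has Lipschitz constant $O(r)$. By the Lipschitz inverse function theorem, the image of a disc contains a graph $\tilde h$ at $\varphi^\Delta(p)$ over the unstable ball of radius $4r$, with $\operatorname{Lip}\tilde h\le1/16$. The stable part of $\tilde h(0)$ is at most $r/32+O(r^2)$. Its neutral components satisfy $|a_i|,|b_i|\le r$.

Move the base point to $p_i'=\varphi^{\Delta+a_i}(p_i)+b_i\mathbf 1$. This cancels the neutral components up to $O(r^2)$. Next, jump to any points $p_i''\in\hat\Lambda$ within $r/16$ of $p_i'$. The graph then passes within $r/8$ of $p''$, and the splitting has changed by $o(1)$ as $r\to0$. Hence the image contains a disc at $p''$.

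Repeating this step gives a sequence of discs, each contained in the image of the previous one. Their preimages in the first disc are closed and nested. Their diameters shrink geometrically, because $\Phi$ expands distances within discs. By completeness they have a common point, whose orbit stays within $r$ of the base points at every step. The jumps may be chosen independently at each site, as functions of the current base points.

\emph{Choice of the jumps.} A connection leaving $P_s$ accumulates backward in time on every point of $P_s$. So a base point over $P_s$ can jump onto it, follow it, and jump onto any desired $P_{s'}$. By compactness this takes at most $K_0$ steps, where $K_0$ depends on $r$.

While a base point stays over $P_s$ for $k$ steps, it deviates by $O(rk)$ from a single trajectory of $H$. Meanwhile $\xi-ct$ changes by
\[
(v_s-c)k\Delta+O(1)+O(rk).
\]
Fix $r$ so small that the last term is below $(v_M-c)k\Delta/2$. We also require that the true orbit stays in $\mathcal U$, and that its deviation from a single trajectory over $k_1=\lceil T_0/\Delta\rceil$ steps is below $\delta$.

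Put $T=k_2\Delta$, and start the $n$th cycle at time $nT-K_0\Delta$. During this cycle, site $i$ does the following.
\begin{enumerate}
\item It uses $K_0$ steps to reach $P_{s(i,n)}$, and remains there for $k_1$ steps.
\item It moves to $P_1$ if its base point had $\xi_i-ct\ge0$ at the start of the cycle, and to $P_M$ otherwise.
\item It remains there until the cycle ends.
\end{enumerate}
For large $k_2$ the last stage dominates the displacement. The net change of $\xi_i-ct$ over the cycle is then negative in the first case and positive in the second. At all times in the cycle the change is $O(k_2)$. Starting over $P_1$ with $\xi_i=ct$, we obtain $|\xi_i-ct|\le R$ for all times, with $R=O(k_2)$. In particular, the construction stays in the set where $E$ is controlled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We work in the variables $(x,t)$; the return to $(\theta,\tau)$ only rescales the constants. Apply Lemma~\ref{lem:ctrl} with an accuracy $\delta'\ll\delta$ and with $T_0$ larger than $K$ periods of each $P_s$. This fixes $T$, $R$ and $\eta$.

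For a large integer $\nu$, repeat the molecule's sequence of types periodically, and set
\[
X_{iN+j}=iD+\Big(j-\frac{N+1}2\Big)\nu\ell+Y_{i,j},\qquad 1\le j\le N,\qquad D\ge D_0=(N+3)\nu\ell .
\]
Gaps within molecules are $\nu\ell+O(1)$. Gaps between molecules are at least $4\nu\ell-O(1)$, where the constant depends on $R$. Use Lemma~\ref{lem:red} with $d=\nu\ell-O(1)$, and pass to the slow time $e^{-\alpha\nu\ell}t$. Equation~\eqref{eq:chain} becomes $\dot Y_i=H(Y_i)+E_i(Y)$, where $E$ and its Lipschitz constant are $O(e^{-\alpha\nu\ell/2})$. For large $\nu$, Lemma~\ref{lem:ctrl} applies. Lemma~\ref{lem:red} turns its solutions into solutions of the LLE, with $T$, $T_0$ and $c$ converted back from slow time.

\emph{The orbits $\Psi_s$.} Apply Lemma~\ref{lem:red} to a single molecule. By translation equivariance, its gaps obey an autonomous Lipschitz equation, which in slow time converges to the model as $\nu\to\infty$. A hyperbolic fixed point of a Poincar\'e map has nonzero index and so persists. We obtain periodic gap solutions that converge to the $P_s$, together with their periods and drift velocities. By the equivariance of $W$, they give exact localized relative periodic orbits $\Psi_s$. Their drift velocities are distinct for large $\nu$.

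\emph{Property (a).} On the tile $\mathcal Q_{in}$, the solitons of molecule $i$ are within $\delta'+o(1)$ of those of a space-time translate of $\Psi_{s(i,n)}$. The correctors $W$ and the tails of all other molecules are $o(1)$ there. The two fields therefore differ by at most $C\delta'+o(1)<\delta$.

\emph{Property (b).} The $P_s$ are disjoint compact sets. If $s(i,n)\ne s'(i,n)$, then at time $nT$ some soliton of molecule $i$ has positions in the two solutions that differ by at least $\delta_1>0$. Here $\delta_1$ depends only on the distances between the $P_s$. The displacement is also bounded independently of $\nu$. Near this soliton the fields therefore differ by at least
\[
\min_\sigma\ \inf_{|a|\ge\delta_1}\|q_\sigma(\cdot+a)-q_\sigma\|_\infty-o(1).
\]
The first term is positive and independent of $\delta$. This gives (b) for small $\delta$.

\emph{Property (c).} By equivariance, configurations with $X_{j+JN}=X_j+JD$ are invariant and have $JD$-periodic correctors. For $J$-periodic arrays, with $J$ the least period, we apply Lemma~\ref{lem:ctrl} with $I=\Z/J\Z$.

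\emph{All times.} The solutions constructed so far are defined for $t\ge n_0T$. They are uniformly bounded with three derivatives in $x$ and one in $t$. As $n_0\to-\infty$, a subsequence converges locally uniformly, with two $x$ derivatives, to a classical solution on the plane. The translates in (a) range over a compact set for each tile, so (a)--(c) pass to the limit.

\emph{Entropy.} Take $D=D_0$. A large rectangle of area $4ab$ contains $(1-o(1))\,4ab/(D_0T)$ complete tiles. By (b), arrays that differ on one of them give $\delta$-separated solutions. This proves the bound on $h_{\rm st}$.

For a ring, take $J=\lfloor L/D_0\rfloor$ and $D=L/J$. By (c), the $J$-periodic arrays give solutions on the ring. These are bounded in $W^{3,\infty}$, so the closure of their orbits is compact in $H^1$ and invariant. By (b), it contains $M^{Jn}$ orbits that are $\delta$-separated in the supremum norm over a time $nT$. The $H^1$ norm controls the supremum norm, so the entropy is at least $JT^{-1}\log M$.
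\end{proof}

\section{Conclusions}

We have proved that the LLE has spatiotemporal chaos built from its own periodic orbits. Any number of exact relative periodic orbits can be placed in any arrangement on a space-time lattice, and a solution shadows the arrangement for all time. This establishes a tapestry of the kind proposed in Ref.~\cite{Gelash}, without symmetry constraints or modulation of the pump. It also shows that, at fixed detuning and pump, the entropy of the resonator grows at least in proportion to its length.

Large detuning enters the proof only through Lemma~\ref{lem:sol}. The theorem therefore holds at any parameter values where two solitons satisfy the conclusions of that lemma. These are conditions on stationary profiles and their linearizations.

The result has limits. The molecules contain the unstable soliton, and we do not claim that the chaotic set attracts typical initial data. The tiles are very large, so the entropy bound is positive but very small. The background is the stable continuous wave, whereas the OTR solutions lie in the modulationally unstable regime. Proving a tapestry of OTR solutions, and proving that typical turbulent trajectories follow one, remain open problems.

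\end{document}
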